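# Probing Capacity with Lookahead at the Decoder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a discrete memoryless channel with i.i.d. states whose decoder reads the entire output block and only then chooses how to probe the state of each symbol. Asnani, Permuter and Weissman found the probing capacity when decoder actions depend only on past outputs. They left the case of lookahead open, including the two extremes in which the encoder sees none or all of the state. We settle both. If the encoder uses at most its current state observation, we give a single-letter formula for the capacity-cost function. If it may use past observations, causally or non-causally, we prove that the capacity is uncomputable, even when the encoder sees the state exactly and probing is free. Hence no single-letter formula with computable cardinality bounds exists for non-causal probing at both ends. On the binary symmetric channel, lookahead raises the value of a probe from the entropy of the noise to one full bit.

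## I. Introduction

The capacity of a channel with i.i.d. states known to the encoder was found by Shannon [2] for causal knowledge and by Gel'fand and Pinsker [3] for non-causal knowledge. Weissman [4] let the encoder influence the states through actions. Asnani, Permuter and Weissman [1] instead used costly actions to acquire state information. Their most general result, [1, Theorem 4], gives the capacity when the encoder is causal and the decoder's $i$th action depends on $Y^{i-1}$. Later work treated encoder probing for broadcast channels [5], with information embedded in the actions [6], and with noisy observations [7].

A decoder reading a memory can look at all of $Y^n$ before it probes. This problem is posed in [1, Note 5], which singles out two open cases: the encoder observes no states (zero cost), or all states non-causally (unit cost). The first is an instance of the relay channel with unlimited lookahead [8]. For that channel, Wang and Naghshvar [9] improved the known bounds and solved the degraded case. The second is related to non-causal state communication and coordination, which are open although their causal versions are solved [10], [11].

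In this paper we replace $Y^{i-1}$ by $Y^n$, and find that the answer depends on whether the encoder remembers states. Theorem 1 gives the capacity when it does not, which includes the zero-cost case. Theorem 2 shows that the capacity is uncomputable when it does, which includes the unit-cost case.

Earlier uncomputability results for capacity use channels with memory [12], [13], and Agarwal [13] asked whether memoryless systems can behave in the same way. Li [14] proved that exact solvability of network coding is undecidable. Theorem 2 concerns approximation, for one sender and one receiver on a memoryless channel. Its source of hardness is the theorem of Bowen, Chapman, Lubotzky and Vidick [15], [16], which builds on $\mathrm{MIP}^*=\mathrm{RE}$ [17]. The proof also borrows Håstad's dictatorship test [18] and the strong functional representation lemma [19].

Section II defines the problem and proves Theorem 1. Section III shows that a probe of the state can imitate a probe that also reads the input. Section IV proves Theorem 2, Section V works out an example, and Section VI concludes. Two lemmas are proved in the appendices.

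## II. Non-causal Probing at the Decoder

Alphabets are finite, logarithms are binary, $h$ is the binary entropy function, and $[n]=\{1,\dots,n\}$.

### A. Problem Setup

The message $M$ is uniform on $[2^{nR}]$ and independent of the states $S^n$, which are i.i.d. $\sim P_S$. All channels are memoryless. A code has four parts.

- *Encoder probing:* The encoder chooses $A_e^n(M)$ and observes $S_e^n$ through $P_{S_e|S,A_e}$.
- *Encoding:* The input $X_i$ is a function of $M$ and one of $S_{e,i}$ (instantaneous), $S_e^{i-1}$ (strictly causal), $S_e^i$ (causal) or $S_e^n$ (non-causal). The output is generated by $P_{Y|X,S}$.
- *Decoder probing:* The decoder chooses $A_d^n(Y^n)$ and observes $S_d^n$ through $P_{S_d|S,S_e,A_e,A_d}$.
- *Decoding:* The estimate $\hat M$ is a function of $(Y^n,S_d^n)$.

A rate is achievable at cost $\Gamma$ if some sequence of codes has $P(\hat M\ne M)\to0$ and
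$$\limsup_n\frac1n\sum_i\mathsf E\Lambda(A_{e,i},A_{d,i})\le\Gamma .$$
The four encoder classes have capacities $C_{inst}$, $C_{sc}$, $C_c$ and $C_{nc}$. Clearly $C_{sc}\le C_c\le C_{nc}$.

### B. Probing Capacity

A *strategy* $T=(A_e,\xi)$ is an encoder action together with a map $\xi:\mathcal S_e\to\mathcal X$. Let $\mathcal T$ be the set of strategies.

**Theorem 1.** For every feasible $\Gamma$,
$$C_{inst}(\Gamma)=\max\,[\,I(T;Y)+I(T;S_d|U,Y)\,],\tag{1}$$
where the maximum is over distributions
$$P_{U,T}\,P_S\,P_{S_e|S,A_e}\mathbf 1_{\{X=\xi(S_e)\}}P_{Y|X,S}\mathbf 1_{\{A_d=g(U,Y)\}}P_{S_d|S,S_e,A_e,A_d},$$
for some $P_{U,T}$ and $g$ with $\mathsf E\Lambda(A_e,A_d)\le\Gamma$ and $|\mathcal U|\le|\mathcal T|+2$.

*Proof. Achievability:* We use superposition coding, as in partial decode-forward relaying [8], [9].

- *Codebook:* Draw $2^{nR_0}$ words $U^n(m_0)$ i.i.d. from $P_U$. For each, draw $2^{nR_1}$ words $T^n(m_0,m_1)$ from $\prod P_{T|U}$.
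- *Encoding:* At time $i$, apply the strategy $T_i(M_0,M_1)$.
- *Probing and decoding:* Decode $\hat M_0$ from $Y^n$ by joint typicality. Take the actions $g(U_i(\hat M_0),Y_i)$, and decode $M_1$ from $(U^n(\hat M_0),Y^n,S_d^n)$.

Consider the system in which the actions use the true $M_0$. It coincides with ours unless $\hat M_0\ne M_0$. Averaged over codebooks, its symbols are i.i.d. with the law above. By the packing lemma [20], the error probability vanishes if $R_0<I(U;Y)$ and $R_1<I(T;Y,S_d|U)$, where a layer with zero information is given one word. The average cost converges in probability to $\mathsf E\Lambda$. Since $U-T-Y$ is a Markov chain, the two rate bounds add up to (1).

*Converse:* An instantaneous encoder is a sequence of strategies $T_i(M)$. Let $U_i=(Y^{i-1},Y_{i+1}^n)$. Then $A_{d,i}$ is a function of $(U_i,Y_i)$, and $U_i-T_i-(S_i,S_{e,i},Y_i)$ is a Markov chain. By Fano's inequality,
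$$\begin{aligned}nR-o(n)&\le I(M;Y^n)+H(S_d^n|Y^n)-H(S_d^n|M,Y^n)\\&\overset{(a)}\le\sum_i[I(T_i;Y_i)+H(S_{d,i}|Y^n)-H(S_{d,i}|T_i,Y^n)]\\&=\sum_i[I(T_i;Y_i)+I(T_i;S_{d,i}|U_i,Y_i)].\end{aligned}$$
Step (a) holds because $T\to Y$ is memoryless and, given $(M,Y^n)$, the $S_{d,i}$ are independent with laws determined by $(T_i,Y_i,A_{d,i})$.

Now choose $i$ uniformly, include it in $U$, and use the concavity of $I(T;Y)$ in $P_T$. The law $P_T$, the second term of (1) and the cost are averages over $u$ of functions of $(P_{T|U=u},g(u,\cdot))$. Carathéodory's theorem therefore gives the cardinality bound. By compactness, the $o(1)$ excess in cost can be removed. ∎

**Note 1.** Taking $U=A_d$ makes (1) at least the rate of [1, Theorem 4]. Section V shows that it can be strictly larger.

**Note 2 (Zero cost).** If the encoder has neither actions nor state information, all four capacities equal $\max[I(X;Y)+I(X;S_d|U,Y)]$.

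## III. Equivalence between Probing and Two-Stage Channels

A *two-stage channel* has i.i.d. states $E_i$, seen by the encoder, and a first output $Y\sim P_{Y|X}$. The decoder chooses $A^n(Y^n)$ at no cost and receives a second output $Z\sim P_{Z|X,E,Y,A}$. Write $\tilde C_{sc}$ and $\tilde C_{nc}$ for its capacities.

Unlike $S_d$, the output $Z$ may depend on the input. The next lemma, proved in Appendix A, removes this difference.

**Lemma 1.** Take a rational $\epsilon>0$ and a two-stage channel with rational probabilities, for which $P_{Y|X}$ has capacity at least 1. One can compute a probing channel with rational probabilities, no encoder actions, no costs and $S_e=S$, such that
$$C_{sc}\ge\tilde C_{sc},\qquad C_{nc}\le\tilde C_{nc}+\epsilon .$$

## IV. Non-causal Probing at Both Encoder and Decoder

### A. Probing Capacity

**Theorem 2.** There is an algorithm that takes a Turing machine and outputs an integer $R^*$ and a probing channel. The channel has rational probabilities, no encoder actions, no costs, and $S_e=S$. Moreover,

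- if the machine halts, then $C_{sc}\ge R^*$;
- if it does not halt, then $C_{nc}\le R^*-1$.

In particular, no algorithm approximates $C_{sc}$, $C_c$ or $C_{nc}$ to within $1/3$ bit.

**Note 3.** Parallel copies replace $1/3$ by any constant. The theorem also excludes every computable sequence of upper bounds converging to capacity, since such a sequence would let us enumerate the machines that do not halt. A maximum of mutual information terms over auxiliaries of computably bounded size yields such a sequence, even under non-strict information constraints. So no formula of that type gives the capacity.

We use one external theorem. A *test* consists of words $w_1,\dots,w_p$ in the free group on $g_1,\dots,g_k$, and a family $\mathcal P$ of subsets of $[p]$. In an action of this group on a finite set, a point $i$ *passes* if $\{t:w_t(i)=i\}\in\mathcal P$.

**Theorem 3 ([15], [16]).** There is an algorithm that takes a Turing machine and outputs a test and a rational $\lambda>0$ with the following properties. If the machine halts, every point passes in some action on a non-empty finite set. If it does not halt, at least a fraction $\lambda$ of the points fail in every finite action.

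This is the second main theorem of [15] combined with the main theorem of [16]. A subgroup test in [15] is a distribution over finitely many conditions of the above form, and we have taken their conjunction. We may assume $\mathcal P\neq\emptyset$, since otherwise the machine is known not to halt.

The channel built below pays for each state bit that the decoder names before probing, and charges for each input bit that arrives. It also asks the decoder to know part of every state symbol after probing. We show that a code can meet both demands only by copying the states to the input, up to a permutation. The permutation defines a group action, and the probe runs the test on it.

### B. The Channel

We construct a two-stage channel that depends on a large integer $b$.

*Pipes.* Write $w_t$ as $l\ge1$ letters, in the order in which they are applied (the identity is written $g_1g_1^{-1}$). Replace $g_q$ by the pair $(q,0)$ and $g_q^{-1}$ by $(0,q)$. This gives a sequence $q_1,\dots,q_{2l}$ of *kinds* in $\{0,\dots,k\}$.

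For each $c\in\{0,1,2,3\}$, the *pipe* $(t,c)$ is a list of new binary variables $v_1,\dots,v_{2l}$, where $v_u$ has kind $q_u$. Put $\alpha=v_1$ and $\beta=v_{2l}$. Let $r$ be the total number of variables in all pipes, and take $b\ge r$.

*Symbols.* A symbol of kind $q$ is a binary string with three parts:

- a *payload*, giving values to the variables of kind $q$;
- a *pilot* of $b$ bits;
- a *filler*, bringing the total length to $b\,\mu(q,\text{payload})$.

Here $\mu$ is a bijection from the $\mu_0\ge2$ pairs (kind, payload) onto $\{\mu_0,\dots,2\mu_0-1\}$. Thus the length $\ell(e)$ of a symbol determines its kind and payload, and is less than the combined length of any two symbols. The symbols of each kind form a complete prefix code. For a list of symbols, $\ell$ denotes total length.

*State and input.* The state $E\in\mathcal E$ has one symbol of each kind, drawn independently with probabilities $2^{-\ell(e)}$. The input has one symbol of each kind, together denoted $X$, and two data strings $D$ and $D'$.

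*First output.* $Y$ shows each input symbol independently with probability $1/2$, and erases it otherwise. It does not show the data.

*Action.* For each kind, the decoder guesses the state symbol or abstains. It also chooses a *label*. This is a set $\mathcal F\in\mathcal P$ and, for each $t\notin\mathcal F$, two distinct colours $c_t,c_t'\in\{1,2,3\}$. The label selects the following bits of $E$.

- For $t\in\mathcal F$, the $t$th *request* is $\alpha\oplus\beta$ of pipe $(t,0)$.
- For $t\notin\mathcal F$, the $t$th request is $\alpha$ of pipe $(t,c_t')$, and $\beta$ of pipe $(t,c_t)$ is a *hint*.

The *target* $\Psi$ consists of the pilots of $E$ and the $p$ requests. It has $\psi=(k+1)b+p$ bits. The *score* is
$$\rho=\ell(\text{correct guesses})-2b\cdot\#(\text{wrong guesses})-\ell(\text{unerased input symbols}).$$
Fix an integer $\rho_0$ that bounds $|\rho|$. The string $D$ has $6\rho_0$ bits, and $D'$ has $d=\lceil2^b(\log|\mathcal E|+\psi+1)\rceil$ bits.

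*Second output.* $Z$ has three parts.

1. It shows which guesses are wrong, the pilots of $X$, the hints, and the *links* of every pipe. The links are $v_{2u-1}\oplus v_{2u}$ evaluated in $X$, for $u\le l$, and $v_{2u}\oplus v_{2u+1}$ evaluated in $E$, for $u<l$.
2. It shows the first $3(\rho_0+\rho)$ bits of $D$.
3. It shows an array $O$ of $2^\psi$ strings of $d$ bits. Entry $\Psi$ is $D'$, and the other entries are fresh and uniform.

Put $R_0^*=3\rho_0+d$.

*Wirings.* A block of length $n$ has $N=(k+1)n$ symbol positions. A *wiring* is a permutation of these positions that preserves kinds. Equivalently, it is a tuple $(\pi_0,\dots,\pi_k)$ of permutations of $[n]$, and it defines the action $g_q=\pi_0^{-1}\pi_q$.

Suppose the state payload of kind $q$ at time $i$ is copied to the input at time $\pi_q(i)$. The state bits of a pipe $(t,c)$ then split into $n$ disjoint *paths*. The path starting at $\alpha$ of time $i$ ends at $\beta$ of time $w_t(i)$. The links are exactly the sums of consecutive bits on these paths.

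### C. Achievability

Suppose the machine halts. Take an action on $[n_0]$ in which every point passes, and put $\pi_0=\mathrm{id}$ and $\pi_q=g_q$. Divide time into blocks of length $n_0$. The encoder copies the state symbols of each block into the next block along this wiring, which is strictly causal. The data are uniform and i.i.d.

The decoder guesses exactly those state symbols whose copies are unerased. The scores therefore sum to zero, apart from the charge for the inputs of the first block.

At time $i$ of each block it chooses $\mathcal F=\{t:w_t(i)=i\}$. For each $t$, fix a proper 3-colouring of the non-trivial cycles of $w_t$. Let $c_t$ be the colour of $i$ and $c_t'$ the colour of $w_t(i)$.

If $t\in\mathcal F$, the links give the request. If $t\notin\mathcal F$, the links and the hint at time $w_t(i)$ give it. The pilots are read from the next block. So the decoder knows $\Psi$, and hence $D'$, outside the last block.

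Over $n$ uses it recovers $nR_0^*-O(n_0)$ data bits, in known positions that are independent of the data. Coding over repetitions of this scheme, and letting $n\to\infty$, gives $\tilde C_{sc}\ge R_0^*$.

### D. Converse

Suppose the machine does not halt, and that a non-causal encoder achieves the rate $R_0^*-2^{-b}$. We derive a contradiction for large $b$.

From now on $E$, $X$, $Y$, $\Psi$ and $O$ denote whole blocks, with $E$ and $X$ indexed by $[N]$. Let $J$ be the set of unerased positions, so that $Y=(J,X_J)$. Let $G$ be the set of guessed positions, with $G_+$ right and $G_-$ wrong. Let $W$ consist of $Y$ and part 1 of $Z^n$, and let $B$ be part 2.

Call a quantity *negligible* if its absolute value is at most $C_02^{-c_0b}n$ for all large $n$. Here $C_0,c_0>0$ can be computed from the test and do not depend on $b$. We write $\approx$ and $\lesssim$ for equality and inequality up to negligible terms. If $x\ge0$ is negligible, so are $bx$, $\sqrt{nx}$ and $Nh(x/N)$.

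We use two standard facts throughout. Symbols at known positions have entropy at most their expected length. By Fano's inequality, a sequence that can be guessed with a negligible expected number of errors has negligible conditional entropy.

**Lemma 2.** If guesses are computed from any random variable $Q$, then
$$I(E;Q)\ge\mathsf E[\ell(E_{G_+})-b|G_-|]-2^{1-b}N .$$

*Proof.* Given $Q$, define a product measure on the values of $E$. An unguessed symbol $e_j$ has weight $2^{-\ell(e_j)}$. A guessed symbol has weight 1 if it equals the guess, and $2^{-b-\ell(e_j)}$ otherwise. The total mass is at most $(1+2^{-b})^N$. Gibbs' inequality gives
$$H(E|Q)\le\mathsf E[\ell(E)-\ell(E_{G_+})+b|G_-|]+N\log(1+2^{-b}),$$
and $H(E)=\mathsf E\ell(E)$. ∎

*Bounding the rate.* Put $\Delta=2^{1-b}N-\mathsf E\sum_i\rho_i$. By Lemma 2,
$$\mathsf E[\ell(E_{G_+})-b|G_-|]-2^{1-b}N\le I(E;Y)\le H(X_J|J)\le\tfrac12\sum_jH(X_j)\le\tfrac12\mathsf E\ell(X).\tag{2}$$
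The two ends of (2) differ by $\Delta-b\,\mathsf E|G_-|$. Hence $\Delta\ge0$. Since $M$ is independent of $E$, and $J^c$ has the same law as $J$,
$$I(M;W)\le H(X|E)\le2H(X_J|E,J)\le2\Delta .\tag{3}$$

Next we show $H(\Psi|O,M)\approx0$. Given $M$, call a pair (state block, target block) *consistent* if the entries of $O$ selected by that target equal the data $D'$ sent for that state. The true pair is consistent. A pair whose target differs from $\Psi$ at more than $2^{-b}n$ times is consistent with probability at most $2^{-d2^{-b}n}$. By the union bound and the choice of $d$, no such pair is consistent, except with probability $2^{-n}$. Fano's inequality proves the claim.

The length of $B$ is determined by $W$, so
$$H(B,O|W)\le3(n\rho_0-\Delta+2^{1-b}N)+n2^\psi d .$$
On the other hand,
$$\begin{aligned}H(B,O|W,M)&\ge H(O|W,M,\Psi)+H(\Psi|W,M)-H(\Psi|O,W,M)\\&\gtrsim n(2^\psi-1)d+H(\Psi|W,M).\end{aligned}$$
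Combining these bounds with (3) gives
$$I(M;W,B,O)\lesssim nR_0^*-\Delta-H(\Psi|W,M).$$
By Fano's inequality, $\Delta+H(\Psi|W,M)\approx0$. Both terms are averages over the message of non-negative quantities, so we can fix a message for which
$$X\text{ is a function of }E,\qquad\Delta\approx0,\qquad H(\Psi|W)\approx0.\tag{4}$$

The main step is the following lemma, proved in Appendix B.

**Lemma 3.** Under (4), $\mathsf E|G_-|\approx0$ and $H(X_J|J)\approx\frac12H(E)$. Moreover, there is a wiring $\Pi$, depending only on $E$, such that

- $H(\Pi)\approx0$;
- $\mathsf E|G\,\triangle\,\Pi^{-1}(J)|\approx0$;
- the expected number of $j$ for which $X_{\Pi(j)}$ and $E_j$ have different payloads is negligible.

*Reduction to ranks.* Let $\mathcal H=\Pi^{-1}(J^c)$. Let $Q$ consist of $Y$, $\Pi$, $G_-$, $E_{\mathcal H^c}$, and the bitwise differences between the payloads of $X_{\Pi(j)}$ and $E_j$ for all $j$. By Lemma 3, $H(Q|Y)\approx0$. Therefore
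$$H(E_{\mathcal H}|Q)=H(E|Q)\gtrsim H(E)-H(X_J|J)\approx\tfrac12H(E)=\mathsf E\ell(E_{\mathcal H}).$$
Let $\mathbf u$ be the vector of payload and pilot bits of $E_{\mathcal H}$. Given $\mathbf u$ and $Q$, the fillers have entropy at most their expected length. Hence $H(\mathbf u|Q)\approx\mathsf E\dim\mathbf u$.

Given $Q$, the links and hints are an affine function of $\mathbf u$, with linear part $F_1$. The target $\Psi$ is an affine function of $\mathbf u$, with linear part $F_2$. The image of $\mathbf u$ under an affine map of rank $\varrho$ has entropy between $\varrho-(\dim\mathbf u-H(\mathbf u))$ and $\varrho$.

Apart from $Q$ and the links and hints, $W$ contains only the pilots of $X_{J^c}$, which have $bN/2$ bits on average. Thus
$$\begin{aligned}H(\Psi|W)&\gtrsim\mathsf E[\operatorname{rank}(F_1,F_2)-\operatorname{rank}F_1]-bN/2\\&=\mathsf E\dim F_2(\ker F_1)-bN/2 .\end{aligned}\tag{5}$$
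The pilot coordinates of $\mathbf u$ lie in $\ker F_1$. They contribute $b|\mathcal H|$ dimensions, which is $bN/2$ on average.

*Failed tests give further dimensions.* Call a time $i$ *bad* if it fails the test under $\Pi$ and all $4p$ paths starting at $i$ lie in $\mathcal H$. These paths meet at most $r$ positions, and $J$ is independent of $\Pi$. By Theorem 3, the expected number of bad times is at least $2^{-r}\lambda n$.

At a bad time, the label's set $\mathcal F$ differs from $\{t:w_t(i)=i\}$ at some $t$. There are two cases.

- If $t\in\mathcal F$ and $w_t(i)\ne i$, flip all bits on the path of pipe $(t,0)$ starting at $i$. No link or hint changes. Request $t$ at time $i$ changes, and at most one other request does.
- If $t\notin\mathcal F$ and $w_t(i)=i$, flip the path of pipe $(t,c_t')$ starting at $i$. It ends at time $i$, whose hint concerns a different pipe. No link or hint changes, and request $t$ at time $i$ is the only request that does.

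So $F_2(\ker F_1)$ contains vectors of weight at most two on the request coordinates, whose supports cover at least one coordinate per bad time. Their rank is at least half the number of bad times. By (5),
$$H(\Psi|W)\gtrsim2^{-r-1}\lambda n .$$
This contradicts (4) once $b$ exceeds a computable threshold. For such $b$, we conclude that $\tilde C_{nc}\le R_0^*-2^{-b}$.

Finally, apply Lemma 1 with $\epsilon=2^{-b-1}$, take $2^{b+1}$ parallel copies, and put $R^*=2^{b+1}R_0^*$. Strictly causal codes can be run in parallel, and a non-causal code for the product is a non-causal code for one copy over a longer block. This proves Theorem 2. ∎

## V. Numerical Example

**Example (To observe or not at the decoder).** Let $Y=X\oplus S$ with $S\sim\mathrm{Bern}(\delta)$ and $0<\delta<1/2$. The encoder has no state information. The decoder pays one unit to see $S$, and otherwise sees nothing. Without lookahead, [1, Theorem 4] gives $1-h(\delta)+\Gamma h(\delta)$. With lookahead,
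$$C(\Gamma)=1-h(\delta)+\Gamma\qquad\text{for }0\le\Gamma\le2\delta(1-\delta).$$

For the upper bound, the second term of (1) is at most the probability of probing.

For equality, let $X$ be uniform, let $U$ be the output of an independent copy of the channel, and probe when $U\ne Y$. This event has probability $2\delta(1-\delta)$, and on it $X$ is uniform given $(U,Y)$. Time sharing covers smaller costs.

At $\delta=0.11$ and $\Gamma=0.19$, lookahead raises the capacity from $0.595$ to $0.690$.

## VI. Conclusion

With lookahead at the decoder, probing capacity is given by (1) for encoders that use only the current state observation. It is uncomputable for encoders that may use past observations. Three questions remain open.

1. The alphabets in Theorem 2 are very large and grow with the machine. Is the capacity computable for binary inputs and states?
2. Without encoder state information, what is the capacity when actions may also depend on the results of earlier probes?
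3. Is the optimal distortion in non-causal state communication [10] computable?

## Appendix A: Proof of Lemma 1

Let the state be $S=(E,\tau_1,\dots,\tau_K)$, where the *tables* $\tau_\nu:\mathcal X\times\mathcal Y\to[K']$ are independent uniform injections. The channel outputs $Y$ and a *handle* $L=(\nu,\tau_\nu(X,Y))$, where $\nu$ is fresh channel noise, uniform on $[K]$.

A decoder action is an action $a$ of the two-stage channel together with a handle $(\nu',z')$. If $z'=\tau_{\nu'}(x,y)$ for some $(x,y)$, the handle is *valid*, and the probe returns a sample of $P_{Z|X,E,Y,A}(\cdot|x,E,y,a)$. Otherwise it returns $*$. The probe thus depends only on the state and the action.

Submitting the received handle reproduces the two-stage channel, so $C_{sc}\ge\tilde C_{sc}$.

For the other inequality, take non-causal codes of rate $R$ with vanishing error. Put $\eta=K^{-1}\log|\mathcal X|$ and
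$$V=(M,E^n,X^n),\qquad L^*=\big(\nu_i,(\tau_{i,\nu_i}(X_i,y))_{y\in\mathcal Y}\big)_{i\le n}.$$
The decoder's actions are functions of $(Y^n,L^*)$.

*Handles carry little information.* The $nK$ tables are independent of each other and of $(M,E^n)$. Their mutual information with $V$ is therefore at most $n\log|\mathcal X|$.

Each table is selected with probability $1/K$, independently of $V$ and of the tables. By the chain rule and the independence of the tables, the selected tables and their indices have mutual information at most $n\eta$ with $V$. If they were independent of $V$, then $L^*$ would be too. Data processing for relative entropy now gives $I(V;L^*)\le n\eta$.

*Forgeries are rare.* Fix $(x^n,y^n,\nu^n)$ and condition on the handles that these sequences would produce. The submitted handles are then fixed. Those that differ from the received ones are valid independently, each with probability at most $p_0=|\mathcal X||\mathcal Y|/(K'-1)$.

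By a union bound over $(x^n,y^n)$ and subsets of $[n]$, the probability of more than $\gamma n$ valid forgeries is at most $(2|\mathcal X||\mathcal Y|)^np_0^{\gamma n}$. For any $\gamma>0$, a computable choice of $K'$ makes this at most $2^{-n}$.

Let $Z_i$ be the answer to the received handle under the same action $a_i$, coupled to equal $S_{d,i}$ when that handle is the one submitted. Then $(Y^n,L^*,Z^n)$ determines $S_d^n$ except at valid forgeries. Choose $\gamma\le1/4$ with $h(2\gamma)+2\gamma\log(|\mathcal Z|+1)\le\eta/2$. By Fano's inequality, for large $n$,
$$I(M;Y^n,L^*,Z^n)\ge n(R-\eta).$$

*Simulation.* The strong functional representation lemma [19] provides $\Omega$, independent of $V$, such that $L^*$ is a function of $(V,\Omega)$ and
$$H(L^*|\Omega)\le I(V;L^*)+\log(I(V;L^*)+1)+4 .$$
For large $n$ this is at most $2n\eta$.

In the two-stage channel, let the encoder draw the tables privately, and let $\Omega$ be common randomness. The encoder computes $X^n$ and $L^*$. A decoder given $L^*$ can choose the actions and obtain $Z^n$. The law of $(M,Y^n,L^*,Z^n)$ is the same as before, since in both systems $Y^n$ depends on $(V,L^*)$ only through $X^n$.

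Treat this as one use of a channel from $M$ to $(Y^n,L^*,Z^n)$, and apply a random code over many such uses. Compress the values of $L^*$, given $\Omega$, to $3n\eta$ bits per use. Send them through $P_{Y|X}$ in $4n\eta$ extra channel symbols per use, so that they are decoded before any probing. Averaging fixes all the random choices.

Hence $\tilde C_{nc}\ge(R-\eta)/(1+4\eta)$. Since $\tilde C_{nc}\le\log(|\mathcal Y||\mathcal Z|)$, a computable choice of $K$ gives $R\le\tilde C_{nc}+\epsilon$. ∎

## Appendix B: Proof of Lemma 3

By (2) and (4), $\mathsf E|G_-|\approx0$, and all terms of (2) agree up to negligible errors. In particular,
$$\sum_jD(P_{X_j}\|P_{E_j})=\mathsf E\ell(X)-\sum_jH(X_j)\approx0 .$$
The Pinsker and Cauchy–Schwarz inequalities give $\mathsf E\ell(X)\approx\mathsf E\ell(E)=H(E)$. Thus
$$\mathsf E\ell(E_G)\approx H(X_J|J)\approx\tfrac12\mathsf E\ell(X)\approx\tfrac12H(E).\tag{6}$$

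Write $G(J')$ for the guessed set when the unerased set is $J'$. The decoder has the same guarantees on every $J'$ that is uniform and independent of $E$.

We use two further facts. First, if guesses on a set $G^*$ are computed from $Q$ with a negligible expected number of errors, Lemma 2 gives
$$\mathsf E\ell(E_{G^*})\lesssim I(E;Q).\tag{7}$$
Second, for $0\le\theta\le1$,
$$b\theta N\lesssim3Nh(\theta)\quad\Longrightarrow\quad\theta N\approx0,\tag{8}$$
because $3h(\theta)\le3\theta\log(\mathrm e/\theta)\le b\theta/2$ unless $\theta\le\mathrm e\,2^{-b/6}$.

**Step 1: Complementary erasure patterns give complementary guesses.** Put
$$G'=G(J^c),\qquad G_0=(G\cup G')^c,\qquad\Sigma=G_0\cup(G\cap G'),$$
and let $\mathsf E|\Sigma|=\theta N$. By (6), $\mathsf E\ell(E_{G\cap G'})\approx\mathsf E\ell(E_{G_0})$. Symbol lengths differ by a factor less than two, so $\theta N\lesssim3\,\mathsf E|G_0|$.

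By (6) and (7),
$$H(X_J|J,G,E_G)=H(X_J|J)+H(G,E_G|J,X_J)-H(G,E_G|J)\approx0 .$$
The same holds for $J^c$ and $G'$.

Given $J$, describe $E$ in five stages, with the following conditional entropies.

1. Give $X_J$ and $E_G$, at cost $\approx\mathsf E\ell(E_G)$.
2. Give $\Sigma$, at cost at most $Nh(\theta)$. This determines $G'$.
3. Give $E_{G'\setminus G}$ and then $X_{J^c}$, at cost $\lesssim\mathsf E\ell(E_{G'\setminus G})$.
4. Give the payloads and fillers on $G_0$, at cost at most $\mathsf E\ell(E_{G_0})-b\,\mathsf E|G_0|$.
5. Give the remaining pilots. The cost is negligible by (4), since $J$, $X$ and all payloads determine $W$ except for $G_-$.

Summing gives $H(E)\lesssim H(E)+Nh(\theta)-b\,\mathsf E|G_0|$. By (8), $\mathsf E|\Sigma|\approx0$.

It follows that $H(E|X)\approx0$, and so $I(X_J;X_{J^c}|J)=2H(X_J|J)-H(X)\approx0$. Since $G'$ and $\Sigma$ determine $G$,
$$H(G|J)\le H(\Sigma)+I(X_J;X_{J^c}|J)\approx0.\tag{9}$$

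**Step 2: Each guess is triggered by one input position.** This step is Håstad's test [18]. Encode $J$ by $z\in\{\pm1\}^N$, with $z_i=-1$ exactly when $i\in J$. For a state block $e$ and a position $j$, let $f(z)=-1$ if $j\in G(J)$, and $f(z)=1$ otherwise. Let $\hat f$ be its Fourier transform.

For a quantity depending on $(e,j)$, write $\langle\cdot\rangle=\mathsf E\sum_j\ell(E_j)(\cdot)$. Then $\langle1\rangle=H(E)$. Since $|\hat f(\emptyset)|\le P(f(z)=f(-z))$, Step 1 gives $\langle|\hat f(\emptyset)|\rangle\approx0$.

Let $z^1,z^2$ be independent and uniform, and let $z^3=z^1z^2\zeta$ coordinatewise, where the $\zeta_i$ are independent signs of mean $1/2$. The three patterns are uniform and pairwise independent. A position is erased in all three with probability $3/16$.

Apply (7) with $Q$ consisting of the three patterns and all input symbols that they show. By (6), the three guessed sets together have expected length $\lesssim\frac{13}{16}H(E)$. Passing to the complement and expanding,
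$$\tfrac3{16}\langle1\rangle\lesssim\Big\langle\mathsf E_z\prod_{u=1}^3\frac{1+f(z^u)}2\Big\rangle=\tfrac18\Big\langle1+3\hat f(\emptyset)+3\hat f(\emptyset)^2+\sum_{\mathcal I\subseteq[N]}2^{-|\mathcal I|}\hat f(\mathcal I)^3\Big\rangle .$$

Put $m_f=\max_i\hat f(\{i\})$. By Parseval's identity, the sum over non-empty $\mathcal I$ is at most $\frac12\max(\frac12,m_f)$. Hence $\langle1-\max(\frac12,m_f)\rangle\approx0$, and so $\langle1-m_f\rangle\approx0$.

Let $\varphi_e(j)$ be a maximizing $i$. Then $f(z)\ne z_{\varphi_e(j)}$ with probability $(1-m_f)/2$, so
$$\mathsf E|G(J)\,\triangle\,\varphi_E^{-1}(J)|\approx0.\tag{10}$$

**Step 3: The trigger has the same kind and payload.** Let $\ell_i$ be the total length of the state symbols at positions in $\varphi_E^{-1}(i)$. Put $\Theta=\{i:\ell_i>\ell(X_i)\}$, and now let $\mathsf E|\Theta|=\theta N$.

The set $\Theta$ depends only on $E$, so $J\triangle\Theta$ is uniform and independent of $E$. From $Q=(J,\Theta,X_{J\cup\Theta})$ we can run the decoder on both $J$ and $J\triangle\Theta$. By (7) and (10),
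$$\mathsf E\sum_{i\in J\cup\Theta}\ell_i\lesssim Nh(\theta)+\mathsf E\ell(X_{J\cup\Theta}).$$
Averaging over $J$ and using $\mathsf E\sum_i\ell_i=H(E)\approx\mathsf E\ell(X)$ gives
$$\mathsf E\sum_{i\in\Theta}(\ell_i-\ell(X_i))\lesssim2Nh(\theta).$$
Every term on the left is at least $b$. By (8), $\theta N\approx0$, so the left side is negligible. The sum over all $i$ is also negligible. Therefore $\mathsf E\sum_i|\ell_i-\ell(X_i)|\approx0$.

If $\ell_i=\ell(X_i)$, our choice of lengths forces $\varphi_E^{-1}(i)$ to be a single position, whose symbol has the kind and payload of $X_i$. Extend these pairs to a wiring $\pi_E$. It differs from $\varphi_E$ in a negligible expected number of positions, so it has the last two properties in Lemma 3.

**Step 4: Few wirings suffice.** By (9) and (10), $H(\pi_E^{-1}(J)|J)\le\epsilon N$, where $\epsilon>0$ does not depend on $n$ and $\epsilon N$ is negligible. Put $\gamma=\sqrt\epsilon$. Let $E'$ be an independent copy of $E$, and let $\omega(e)$ be the probability that $\pi_{E'}$ differs from $\pi_e$ in at most $\gamma N$ positions.

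Two permutations $\pi,\pi'$ give the same preimage of $J$ exactly when $J$ is a union of cycles of $\pi'\pi^{-1}$. If they differ in more than $\gamma N$ positions, this has probability at most $2^{-\gamma N/2}$. Jensen's inequality over $J$ gives
$$\epsilon N\ge\mathsf E\big[-\log(\omega(E)+2^{-\gamma N/2})\big].$$
The integrand is always at least $-1$, and is at least $\gamma N/2-1$ when $\omega(E)<2^{-\gamma N/2}$. That event therefore has probability at most $2\gamma+o(1)$.

Draw a list of $\lceil2^{\gamma N}\rceil$ independent copies of $\pi_{E'}$. If $\omega(e)\ge2^{-\gamma N/2}$, the list contains a wiring within $\gamma N$ positions of $\pi_e$, except with probability $\exp(-2^{\gamma N/2})$.

So for some fixed list, the member $\Pi$ nearest to $\pi_E$ differs from it in at most $(3\gamma+o(1))N$ positions on average. This is negligible, and $H(\Pi)\le\gamma N+1$. Thus $\Pi$ has all three properties. ∎
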